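\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\pa}{\partial}
\newcommand{\Tcm}{T^\ga_{\ka\to m}}

\numberwithin{equation}{section}

\begin{document}

\title{Product functions and the Dunkl transform at high temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Benaych-Georges, Cuenca and Gorin showed that, when the inverse temperature decays like $1/N$, the Law of Large Numbers for a system of $N$ particles is equivalent to a condition on the logarithm of its symmetric Dunkl transform. We give a short proof of this theorem in its full generality. The Leibniz rule shows that products $\phi(x_1)\cdots\phi(x_N)$ are asymptotic joint eigenfunctions of the symmetrized Dunkl operators. This yields one implication and the formula for moments in terms of $\ga$--cumulants. The other implication follows from the same fact by linear algebra, with no further computation.
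\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

The $\beta$--ensembles of random matrix theory are systems of $N$ repelling particles on the line, with the strength of the repulsion set by $\theta=\beta/2$. In the high-temperature regime $N\to\infty$, $\theta N\to\ga$, their limit shapes lie between those of classical and of free probability, see, e.g., \cite{ABG}. The natural Fourier transform for such systems is the symmetric Dunkl transform, or \emph{Bessel generating function},
$$
 G_N(x_1,\dots,x_N)=\E\bigl[B_{(a_1,\dots,a_N)}(x_1,\dots,x_N;\theta)\bigr],
$$
where $a_1,\dots,a_N$ are the particles and $B$ is the multivariate Bessel function.

The main theorem of Benaych-Georges, Cuenca and Gorin \cite[Theorem 3.8]{BCG} describes the Law of Large Numbers (LLN) in these terms. The empirical moments of the particles converge to constants $m_k$ precisely when the derivatives of $\ln G_N$ at the origin have limits, which vanish for all mixed derivatives. The remaining limits, suitably normalized, are the $\ga$--cumulants $\ka_l$, and an explicit formula links them to the $m_k$. Since addition of independent matrices multiplies the functions $G_N$, the theorem leads to the $\ga$--convolution, which interpolates between the classical and free ones.

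The purpose of this text is to give a simpler proof of that result, which is restated as Theorem \ref{thm_main} below. We prove both implications and the formula, for probability measures as well as for generalized functions. The only outside input is the list of standard properties of Bessel functions in Theorem \ref{thm_Bessel}, all of which concern fixed $N$ and $\theta$.

\subsection{Law of Large Numbers through product functions}

Write $f_N\approx h_N$ if, in each fixed degree, the largest Taylor coefficient of $f_N-h_N$ in absolute value tends to zero. The condition on $\ln G_N$ then says that
$$
 G_N\approx\Phi_N:=\phi(x_1)\cdots\phi(x_N),\qquad \phi(z)=\exp\Bigl(\sum_{l\ge1}\frac{\ka_l}{l}z^l\Bigr).
$$
The proof rests on two observations.
\begin{itemize}
\item The Dunkl operators $\D_i$ respect the relation $\approx$, so small terms can be dropped as soon as they appear. It is then enough to apply a \emph{single} Dunkl operator explicitly, and we find
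\begin{equation}\label{eq_intro}
 \frac1N\sum_{i=1}^N\D_i^k\,\Phi_N\approx m_k\Phi_N.
\end{equation}
Because $\Phi_N$ reappears on the right, this relation can be iterated. This gives the LLN.
\item In each degree, the joint moments are obtained from the Taylor coefficients of $G_N$ by a square matrix of fixed size. The relation \eqref{eq_intro} holds for every formal series $\phi$ with $\phi(0)=1$, and the resulting vectors of limiting joint moments span the whole space. This forces the matrix to have a bounded inverse, which gives the converse.
\end{itemize}

\subsection{Connection to earlier work}

The closest argument is the original one in \cite[Section 5]{BCG}. It expands the joint moments as polynomials in the Taylor coefficients of $\ln G_N$. For this, products of Dunkl operators are multiplied out into words in derivatives and divided differences, and words with coinciding indices are discarded by counting. Two separate analyses follow. Proposition 5.5 there shows that the linear part of the expansion is asymptotically triangular and finds its diagonal, while Proposition 5.6 finds the part which involves only one-variable derivatives. The converse implication is then an induction on the degree.

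Yao \cite{Y} gave another proof, within a more general theory that covers complex $\theta$, other root systems, and the regime $|\theta N|\to\infty$. It computes the leading order of the Dunkl pairing of two products of power sums, by classifying the contributing words and mapping them to weighted non-crossing partitions. A different tool for converse statements, the expansion over constellations of Chapuy and Do\l\k{e}ga \cite{ChD}, is used by Cuenca and Xu \cite{CX} for the LLN at fixed temperature, and by Xu \cite{X2} for Central Limit Theorems at fixed and high temperature. Rectangular and discrete analogues of the theorem are in \cite{X1} and \cite{CuD}. We do not reprove any of these extensions.

Several ingredients below are borrowed. Extracting moments by operators which diagonalize the kernel of the transform is the method of \cite{BuG}, carried out with Dunkl operators in \cite{BCG}. The product $\Phi_N$, the Leibniz rule, and the replacement of divided differences by a lowering operator all occur in the proof of \cite[Proposition 5.6]{BCG}, where they serve to compute values at the origin. Our Lemma \ref{lem_approx}(ii) is an operator version of the boundedness in \cite[Lemma 5.3]{BCG}. Solving one linear system per degree is also the strategy of \cite{BCG}, and our matrix is the Dunkl pairing studied in \cite{Y}, up to a change of basis and normalization.

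What we add, and have not seen elsewhere, is the use of \eqref{eq_intro} as a relation between entire power series, together with the spanning argument for the converse. The former removes the expansion into words and all counting of indices. The latter removes the analysis of the matrix: we do not compute any of its entries, and we need neither triangularity of this matrix nor induction on the degree.

\section{Bessel generating functions}

Throughout this section $N$ and $\theta>0$ are fixed. A partition of $n$, written $\la\vdash n$, is a sequence of integers $\la=(\la_1\ge\dots\ge\la_s>0)$ with sum $n$. For a sequence $t_1,t_2,\dots$ of numbers or operators we put $t_\la=t_{\la_1}\cdots t_{\la_s}$. For $s\le N$, the coefficient of $x_1^{\la_1}\cdots x_s^{\la_s}$ in a power series $f$ is denoted $[x^\la]f$. The constant term is denoted $f(0)$.

\subsection{Dunkl operators and Bessel functions}

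Let $s_{ij}$ exchange the variables $x_i$ and $x_j$. The Dunkl operators \cite{Du} and their averaged powers are
$$
 \D_i=\frac{\pa}{\pa x_i}+\theta\sum_{j:\,j\ne i}\Delta_{ij},\qquad
 \Delta_{ij}f=\frac{f-s_{ij}f}{x_i-x_j},\qquad
 \Q_k=\frac1N\sum_{i=1}^N\D_i^k.
$$
Each $\D_i$ lowers the degree of a homogeneous polynomial by one, so it acts on formal power series. In particular,
\begin{equation}\label{eq_linear}
 \text{for }\la\vdash n,\ (\Q_\la f)(0)\text{ is a linear combination of the degree $n$ coefficients of }f.
\end{equation}
We identify functions holomorphic near the origin with their Taylor series.

\begin{thm}[\cite{O}, \cite{R}]\label{thm_Bessel}
For each $a\in\C^N$ there is a unique symmetric entire function $B_a(x)=B_a(x;\theta)$ of $x\in\C^N$, the multivariate Bessel function, such that $B_a(0)=1$ and
\begin{equation}\label{eq_eigen}
 \Q_kB_a=p^N_k\,B_a,\qquad\text{where}\quad p_k^N=\frac1N\sum_{i=1}^Na_i^k,\qquad k=1,2,\dots.
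\end{equation}
It is symmetric in $a$ and jointly entire in $(a,x)$. For $a\in\R^N$, it is the Laplace transform of a probability measure on the convex hull of the permutations of $a$, so that
\begin{equation}\label{eq_bound}
 |B_a(x)|\le\exp\Bigl(\max_i|a_i|\cdot\sum_j|x_j|\Bigr).
\end{equation}
\end{thm}

In \cite[Section 2.2]{BCG} the same function is introduced through an integral over interlacing arrays.

\subsection{Measures, distributions, and their moments}

We work with the same two classes of objects as \cite{BCG}.

\begin{df}
We call $\mu_N$ \emph{admissible} in either of the following cases.
\begin{itemize}
\item It is a probability measure on real tuples $a_1\le\dots\le a_N$, and $\E\,e^{NR\max_i|a_i|}<\infty$ for some $R>0$, which may depend on $N$.
\item It is a symmetric compactly supported distribution (generalized function) on $\R^N$ with $\langle\mu_N,1\rangle=N!$. In this case $\E f$ stands for $\frac1{N!}\langle\mu_N,f\rangle$.
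\end{itemize}
The \emph{Bessel generating function} of $\mu_N$ is $G_N(x)=\E\,B_a(x)$.
\end{df}

The next lemma is standard, cf.\ \cite[Propositions 2.11 and 2.13]{BCG}. We include its proof.

\begin{lemma}\label{lem_moments}
For admissible $\mu_N$, the function $G_N$ is symmetric and holomorphic near the origin, $G_N(0)=1$, and $(\Q_\la G_N)(0)=\E\,p^N_\la$ for every partition $\la$.
\end{lemma}

\begin{proof}
Write $B_a(x)=\sum_\alpha b_\alpha(a)x^\alpha$. We claim that $\E$ can be applied term by term for small $x$. For a measure, \eqref{eq_bound} and Cauchy's estimates give $|b_\alpha(a)|\le R^{-|\alpha|}e^{NR\max_i|a_i|}$, so dominated convergence applies when all $|x_j|<R$. For a compactly supported distribution, it suffices to note that the series converges locally uniformly in $a\in\C^N$, and hence so do all its derivatives in $a$.

Thus $G_N$ is a convergent symmetric series with coefficients $\E\,b_\alpha$ and constant term $1$. By \eqref{eq_linear} and \eqref{eq_eigen}, $(\Q_\la G_N)(0)=\E\bigl[(\Q_\la B_a)(0)\bigr]=\E\,p_\la^N$.
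\end{proof}

\section{Statement of the Main Result}

From now on $\ga\ge0$ is fixed, and $\theta=\theta(N)>0$ is any sequence with $\theta N\to\ga$. All limits are taken as $N\to\infty$. Let $\{\mu_N\}_{N\ge1}$ be admissible, with Bessel generating functions $G_N$. The following three definitions are those of \cite[Section 3.1]{BCG}, where $\ga>0$ is assumed.

\begin{df}[LLN--satisfaction]
The sequence $\{\mu_N\}$ \emph{satisfies a LLN} with real moments $m=\{m_k\}_{k\ge1}$ if
$$
 \E\bigl[p^N_{\la_1}\cdots p^N_{\la_s}\bigr]\longrightarrow m_{\la_1}\cdots m_{\la_s}\qquad\text{for every partition }\la.
$$
\end{df}

\begin{df}[$\ga$-LLN--appropriateness]\label{def_appr}
The sequence $\{\mu_N\}$ is \emph{$\ga$-LLN--appropriate} with real $\ga$--cumulants $\ka=\{\ka_l\}_{l\ge1}$ if
\begin{enumerate}[label=(\alph*)]
\item $\dfrac{\pa^l\ln G_N}{\pa x_i^l}(0)\to(l-1)!\,\ka_l$ for all fixed $l,i\ge1$;
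\item $\dfrac{\pa^r\ln G_N}{\pa x_{i_1}\cdots\pa x_{i_r}}(0)\to0$ for all fixed indices $i_1,\dots,i_r$ which are not all equal.
\end{enumerate}
\end{df}

\begin{df}\label{def_T}
Given a real sequence $\ka$, set $g(z)=\sum_{l\ge1}\ka_lz^{l-1}$ and consider the operator $A=\pa+\ga d+*_g$ on $\R[[z]]$, where
$$
 \pa u=u',\qquad du=\frac{u(z)-u(0)}{z},\qquad *_g\,u=gu.
$$
Note that $A1=g$. The sequence $m=\Tcm(\ka)$ is given by
$$
 m_k=[z^0]\,(\pa+\ga d+*_g)^{k-1}g=(A^k1)(0),\qquad k=1,2,\dots.
$$
\end{df}

\begin{thm}[{\cite[Theorem 3.8]{BCG}}]\label{thm_main}
For a sequence $\{\mu_N\}$ as above, LLN--satisfaction and $\ga$-LLN--appropriateness are equivalent. When they hold, $m=\Tcm(\ka)$.
\end{thm}

The proof occupies Section \ref{sec_proof}. It uses one property of $\Tcm$, also noted in \cite[Section 3.3]{BCG}.

\begin{lemma}\label{lem_T}
The map $\Tcm$ is a bijection of the set of real sequences.
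\end{lemma}

\begin{proof}
Give $\ka_l$ weight $l$ and $z$ weight $-1$. Then $A$ raises the weight by one, so $m_k$ is a homogeneous polynomial of weight $k$ in the $\ka_l$. Its nonlinear terms therefore involve only $\ka_1,\dots,\ka_{k-1}$. Since $(\pa+\ga d)z^r=(\ga+r)z^{r-1}$ for $r\ge1$, its linear term is
$$
 [z^0](\pa+\ga d)^{k-1}g=(\ga+1)(\ga+2)\cdots(\ga+k-1)\,\ka_k.
$$
The coefficient is nonzero, so for any $m$ we can solve uniquely for $\ka_1,\ka_2,\dots$ in turn.
\end{proof}

\section{Law of Large Numbers at high temperature}\label{sec_proof}

\subsection{Power series in a growing number of variables}

For $f\in\C[[x_1,\dots,x_N]]$, let $\|f\|_n$ be the largest absolute value of a coefficient of $f$ in total degree at most $n$.

\begin{df}
A sequence $f_N\in\C[[x_1,\dots,x_N]]$ is \emph{bounded} if $\sup_N\|f_N\|_n<\infty$ for every $n$. We write $f_N\approx h_N$ if $\|f_N-h_N\|_n\to0$ for every $n$.
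\end{df}

Every coefficient of a symmetric series is of the form $[x^\la]f$, with $\la$ possibly empty, and there are finitely many partitions of each size. Hence,
\begin{equation}\label{eq_symmetric}
 \text{for symmetric }f_N,h_N:\qquad f_N\approx h_N\iff[x^\la](f_N-h_N)\to0\ \text{ for every }\la.
\end{equation}

\begin{lemma}\label{lem_approx}
The relation $f_N\approx h_N$ is preserved by each of the following operations:
\begin{enumerate}[label=(\roman*)]
\item multiplying both sides by a bounded sequence;
\item applying $\D_1$, or $\Q_k$ with $k$ fixed;
\item applying $\exp$ (respectively, $\ln$), if $h_N$ is bounded and both sides have constant term $0$ (respectively, $1$).
\end{enumerate}
\end{lemma}

\begin{proof}
A monomial of degree at most $n$ has at most $2^n$ monomial divisors. Therefore $\|fh\|_n\le2^n\|f\|_n\|h\|_n$, which gives (i).

For (ii), note that $\Delta_{ij}$ treats the variables other than $x_i,x_j$ as constants, and that
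$$
 \Delta_{ij}(x_i^px_j^q)=-\Delta_{ij}(x_i^qx_j^p)=\sum_{r=q}^{p-1}x_i^rx_j^{p+q-1-r},\qquad p\ge q.
$$
So the coefficient of $x^\alpha$ in $\Delta_{ij}f$ is a signed sum of coefficients of $f$, with at most one term for each pair $(p,q)$ such that $p+q=\alpha_i+\alpha_j+1$. Thus $\|\Delta_{ij}f\|_n\le(n+2)\|f\|_{n+1}$. The same bound holds for $\pa f/\pa x_i$, whence
$$
 \|\D_if\|_n\le(n+2)(1+\theta N)\,\|f\|_{n+1}.
$$
The constant is bounded uniformly in $i$ and $N$. Iterating and averaging over $i$ gives (ii).

In (iii) the sequence $f_N$ is also bounded, so (i) gives $f_N^r\approx h_N^r$ for every $r$. It remains to note that, up to degree $n$, the series $\exp f$ (respectively, $\ln f$) agrees with a polynomial in $f$ which depends only on $n$.
\end{proof}

\subsection{Asymptotic eigenfunctions of Dunkl operators}

To a real sequence $\ka$ we attach the formal series
$$
 \phi(z)=\exp\Bigl(\sum_{l\ge1}\frac{\ka_l}{l}z^l\Bigr)=1+\sum_{r\ge1}\phi_rz^r,\qquad
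 \Phi_N^\ka=\phi(x_1)\cdots\phi(x_N).
$$
The coefficients $[x^\la]\Phi_N^\ka=\phi_\la$ do not depend on $N$, so the sequence $\Phi_N^\ka$ is bounded. We do not require $\Phi^\ka_N$ to be a Bessel generating function, or even to converge.

\begin{thm}\label{thm_eigen}
Let $\ka$ be any real sequence and let $m=\Tcm(\ka)$. Then $\Q_\la\Phi_N^\ka\approx m_\la\Phi_N^\ka$ for every partition $\la$. In particular, $(\Q_\la\Phi_N^\ka)(0)\to m_\la$.
\end{thm}

We postpone the proof to Section \ref{sec_eigen} and first deduce the main result.

\begin{proof}[Proof of Theorem \ref{thm_main}]
{\bf Step 1.} By \eqref{eq_symmetric}, conditions (a) and (b) of Definition \ref{def_appr} say exactly that
$$
 \ln G_N\approx\sum_{i=1}^N\sum_{l\ge1}\frac{\ka_l}{l}x_i^l=\ln\Phi_N^\ka.
$$
Both $\ln\Phi_N^\ka$ and $\Phi_N^\ka$ are bounded. By Lemma \ref{lem_approx}(iii), the sequence $\{\mu_N\}$ is therefore $\ga$-LLN--appropriate with $\ga$--cumulants $\ka$ if and only if $G_N\approx\Phi_N^\ka$.

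\medskip

{\bf Step 2.} Suppose that $G_N\approx\Phi_N^\ka$ and let $m=\Tcm(\ka)$. Lemma \ref{lem_approx}(ii) and Theorem \ref{thm_eigen} give
$$
 \Q_\la G_N\approx\Q_\la\Phi_N^\ka\approx m_\la\Phi_N^\ka.
$$
Taking constant terms and using Lemma \ref{lem_moments}, we get $\E\,p_\la^N\to m_\la$. This is the LLN with the required moments.

\medskip

{\bf Step 3.} To prepare for the converse, fix $n\ge1$, let $P$ be the number of partitions of $n$, and take $N\ge n$. The degree $n$ part of a symmetric series $f$ is encoded by the column vector $\mathbf c(f)=([x^\la]f)_{\la\vdash n}$. By \eqref{eq_linear}, there is a $P\times P$ matrix $K_N$ such that
$$
 K_N\,\mathbf c(f)=\bigl((\Q_\la f)(0)\bigr)_{\la\vdash n}\qquad\text{for all symmetric }f.
$$
We claim that $K_N$ is invertible for large $N$, with bounded inverse. The vector $\mathbf c^\ka:=\mathbf c(\Phi_N^\ka)$ does not depend on $N$, and Theorem \ref{thm_eigen} says that
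\begin{equation}\label{eq_K}
 K_N\,\mathbf c^\ka\longrightarrow(m_\la)_{\la\vdash n},\qquad m=\Tcm(\ka).
\end{equation}
By Lemma \ref{lem_T}, every real sequence $m$ occurs here. The products $m_\la$ are distinct monomials in $m_1,\dots,m_n$, so no nontrivial linear combination of them vanishes identically. In other words, the limits in \eqref{eq_K} span $\R^P$.

Choose $P$ sequences $\ka$ whose limits form the columns of an invertible matrix $V$, and let $U$ have the corresponding vectors $\mathbf c^\ka$ as columns. Then $K_NU\to V$. Hence $K_NU$ is invertible for large $N$. So are its square factors $K_N$ and $U$, and
$$
 K_N^{-1}=U\,(K_NU)^{-1}\longrightarrow UV^{-1}.
$$

\medskip

{\bf Step 4.} Suppose that $\{\mu_N\}$ satisfies a LLN with moments $m$, and use Lemma \ref{lem_T} to write $m=\Tcm(\ka)$. By Lemma \ref{lem_moments} and \eqref{eq_K}, the vectors $K_N\mathbf c(G_N)$ and $K_N\mathbf c^\ka$ have the same limit $(m_\la)_{\la\vdash n}$. Applying the bounded matrices $K_N^{-1}$ to their difference gives $\mathbf c(G_N)\to\mathbf c^\ka$. This holds for every $n\ge1$, and $G_N(0)=\Phi_N^\ka(0)=1$, so $G_N\approx\Phi_N^\ka$ by \eqref{eq_symmetric}. By Step 1, $\{\mu_N\}$ is $\ga$-LLN--appropriate.
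\end{proof}

\begin{exam}
Although the proof does not need the entries of $K_N$, they provide a check of \eqref{eq_K}. For $n=2$, with the partitions ordered as $(2)$, $(1,1)$, we have
$$
 K_N=\begin{pmatrix}2+2\theta(N-1)&-\theta(N-1)\\ 2/N&1-1/N\end{pmatrix},\qquad
 \mathbf c^\ka=\begin{pmatrix}(\ka_2+\ka_1^2)/2\\ \ka_1^2\end{pmatrix}.
$$
The entries of $K_N\mathbf c^\ka$ tend to $(\ga+1)\ka_2+\ka_1^2=m_2$ and $\ka_1^2=m_1^2$.
\end{exam}

\subsection{Proof of Theorem \ref{thm_eigen}}\label{sec_eigen}

Write $\Phi_N=\Phi_N^\ka$ and take any $u(z)=\sum_ru_rz^r\in\R[[z]]$ which does not depend on $N$. The series $\Phi_N$ is symmetric, and $\pa\Phi_N/\pa x_1=g(x_1)\Phi_N$. The Leibniz rule therefore gives
$$
 \D_1\bigl[u(x_1)\Phi_N\bigr]=\Bigl(u'(x_1)+g(x_1)u(x_1)+\theta\sum_{j=2}^N\frac{u(x_1)-u(x_j)}{x_1-x_j}\Bigr)\Phi_N.
$$
In the sum over $j$ we separate the monomials which involve only $x_1$:
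$$
 \theta\sum_{j=2}^N\frac{u(x_1)-u(x_j)}{x_1-x_j}
 =\theta(N-1)\,(du)(x_1)+\sum_{j=2}^N\ \sum_{p\ge0,\,q\ge1}\theta\,u_{p+q+1}\,x_1^px_j^q\ \approx\ \ga\,(du)(x_1).
$$
Indeed, $\theta(N-1)\to\ga$, while the monomials in the double sum are pairwise distinct, so that its norm $\|\cdot\|_n$ is at most $\theta\max_{r\le n+1}|u_r|\to0$. By Lemma \ref{lem_approx}(i),
\begin{equation}\label{eq_one_step}
 \D_1\bigl[u(x_1)\Phi_N\bigr]\approx(Au)(x_1)\,\Phi_N,
\end{equation}
where $A$ is the operator of Definition \ref{def_T}.

We use \eqref{eq_one_step} for $u=1,A1,\dots,A^{k-1}1$ in turn. By Lemma \ref{lem_approx}(ii), this gives $\D_1^k\Phi_N\approx v(x_1)\Phi_N$ with $v=A^k1$. The error $\D_i^k\Phi_N-v(x_i)\Phi_N$ is obtained from the one for $i=1$ by exchanging $x_1$ and $x_i$, so it has the same norms. Averaging over $i$, we get
\begin{equation}\label{eq_average}
 \Q_k\Phi_N\approx\Bigl(\frac1N\sum_{i=1}^Nv(x_i)\Bigr)\Phi_N\approx v(0)\,\Phi_N=m_k\Phi_N.
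\end{equation}
The second relation holds by Lemma \ref{lem_approx}(i), because each nonconstant monomial $x_i^r$ of $\frac1N\sum_iv(x_i)$ has coefficient $\frac1N[z^r]v$. Finally, by Lemma \ref{lem_approx}(ii) we may apply \eqref{eq_average} once for each part of $\la$, which gives $\Q_\la\Phi_N\approx m_\la\Phi_N$. \qed

\begin{thebibliography}{BCG}

\bibitem[ABG]{ABG} R.~Allez, J.-P.~Bouchaud, A.~Guionnet, \emph{Invariant beta ensembles and the Gauss--Wigner crossover}, Phys. Rev. Lett. 109 (2012), 094102.

\bibitem[BCG]{BCG} F.~Benaych-Georges, C.~Cuenca, V.~Gorin, \emph{Matrix addition and the Dunkl transform at high temperature}, Comm. Math. Phys. 394 (2022), 735--795. arXiv:2105.03795.

\bibitem[BuG]{BuG} A.~Bufetov, V.~Gorin, \emph{Representations of classical Lie groups and quantized free convolution}, Geom. Funct. Anal. 25 (2015), 763--814.

\bibitem[ChD]{ChD} G.~Chapuy, M.~Do\l\k{e}ga, \emph{Non-orientable branched coverings, $b$-Hurwitz numbers, and positivity for multiparametric Jack expansions}, Adv. Math. 409 (2022), 108645.

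\bibitem[CuD]{CuD} C.~Cuenca, M.~Do\l\k{e}ga, \emph{Discrete $N$-particle systems at high temperature through Jack generating functions}, arXiv:2502.13098.

\bibitem[CX]{CX} C.~Cuenca, J.~Xu, \emph{Law of Large Numbers for continuous $N$-particle ensembles at fixed temperature}, arXiv:2512.04394.

\bibitem[Du]{Du} C.~F.~Dunkl, \emph{Differential-difference operators associated to reflection groups}, Trans. Amer. Math. Soc. 311 (1989), 167--183.

\bibitem[O]{O} E.~M.~Opdam, \emph{Dunkl operators, Bessel functions and the discriminant of a finite Coxeter group}, Compositio Math. 85 (1993), 333--373.

\bibitem[R]{R} M.~R\"osler, \emph{Positivity of Dunkl's intertwining operator}, Duke Math. J. 98 (1999), 445--463.

\bibitem[X1]{X1} J.~Xu, \emph{Rectangular matrix additions in low and high temperatures}, arXiv:2303.13812.

\bibitem[X2]{X2} J.~Xu, \emph{Central Limit Theorem for continuous $N$-particle systems in fixed- and high-temperature: single level}, arXiv:2610.27166.

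\bibitem[Y]{Y} A.~Yao, \emph{Approximating the coefficients of the Bessel functions}, arXiv:2510.10370.

\end{thebibliography}

\end{document}
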